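\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\poly}{\operatorname{poly}}

\title{Decoding up to half of any Feng-Rao bound\\ proved by case analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many bounds on the minimum distance of a linear code are proved by
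dividing the codewords into cases, using linear tests, and exhibiting a
triangular matrix of syndromes in each case. We show that every proof of
this kind yields a deterministic decoder up to half the bound. Over a fixed
field the running time is polynomial in the code length and the number of
cases. The result applies to the shift bound of van Lint and Wilson. For the
Feng-Rao bound with one-way well-behaving pairs, the advisory bound and the
Geil-Martin bound for primary codes it gives polynomial time decoders over
all finite fields.
\end{abstract}

\section{Introduction}

The Feng-Rao bound and the majority voting decoder were discovered
together~\cite{FR,Duursma}. The bound has since been strengthened many
times, but the decoder has not kept pace. Its general
versions, for dual codes~\cite[Sec.~6.1.4]{CR} and for primary
codes~\cite{GMR}, require well-behaving pairs. Better estimates come from
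weakly or one-way well-behaving pairs, from the advisory bound~\cite{SDG},
and from the case distinctions of Geil and Martin~\cite{GM,GMdual}. The
problem of decoding up to half of such estimates is posed in the conclusion
of~\cite{GM}. The same gap appeared earlier for cyclic codes. The shifting
method of van Lint and Wilson~\cite{vLW,Pellikaan} proceeds by cases
according to which syndromes vanish. Decoders have been found for many
individual cyclic codes~\cite{FT,DK}, but we know of no general way in the
literature to obtain one from a proof by shifting.

The difficulty is that the cases concern the \emph{difference} of two
codewords. A decoder knows neither word, so it cannot tell which case
applies. Moreover, the votes supplied by a single case are spread over
several unknowns, and none of these need receive a reliable majority.

We overcome this for all such case analyses at once. We call a proof of this
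type a \emph{Feng-Rao tree}. It is a binary tree of linear tests with a
triangular matrix at each non-vacuous leaf. The matrices at different leaves
need not be related, and no ordering of the unknowns is assumed. Our main
result, Theorem~\ref{thmain}, states that a tree with $s$ leaves over a
field with $Q$ elements, proving the bound $d$ for a code of length $n$, lets
us correct $\lfloor (d-1)/2\rfloor$ errors in time
$$s^{\log_2(Q+1)}\cdot\poly(n,s,\log Q).$$
Thus, over a fixed field, decoding costs at most a polynomial in the length
of the proof of the bound. If each case involves only a bounded number of
non-vanishing assumptions, the time is $\poly(n,s,\log Q)$ for every $Q$.
This includes a solution to the problem from~\cite{GM}. The algorithm never
tries to identify the case. Instead it compares two sets of candidates and
discards one of them, and it arranges that the larger branch below each node
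of the tree is entered only once.

The treatment of a single triangular matrix (Lemma~\ref{lemvote}) is the
voting argument of Feng, Rao and Duursma. It can also be read as a statement
on minimal rank completion~\cite{Woerdeman}. The general idea of extracting
an algorithm from a proof that two possibilities exclude each other is known
in proof complexity as feasible interpolation~\cite{Krajicek}, and trees of
linear tests are studied there as well~\cite{PT}. Recursions that treat the
two branches of a decision tree unequally go back at least to~\cite{EH}.

Section~\ref{sectree} defines Feng-Rao trees, and Section~\ref{secvote}
contains the voting lemma. The main theorem is proved in
Section~\ref{secdec}. We apply it to the bounds for primary and dual codes
in Section~\ref{secbounds} and to the shift bound in
Section~\ref{secshift}. Section~\ref{secfind} deals with the situation
where no tree is supplied, and Section~\ref{secconc} lists what remains open.

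\section{Feng-Rao trees}\label{sectree}

Throughout, $C\subseteq\F_q^n$ is a non-zero linear code and $K$ is an
extension of $\F_q$ with $Q$ elements. Except for cyclic codes one may think
of $K=\F_q$. We write $x\cdot y$ for the usual inner product and $x\ast y$ for the
componentwise product. Given vectors $a_1,\ldots,a_d,b_1,\ldots,b_d\in K^n$,
the \emph{syndrome matrix} of $x\in\F_q^n$ is the $d\times d$ matrix $M(x)$
with entries
$$M(x)_{ij}=x\cdot(a_i\ast b_j).$$
It depends $\F_q$-linearly on $x$, and it factors through the diagonal matrix
with diagonal $x$. Hence
\begin{equation}\label{eqrank}
\rank M(x)\leq w_H(x).
\end{equation}
The following example shows both the kind of proof we have in mind and the
reason why majority voting does not apply to it.

\begin{example}\label{exmot}
In~\cite[Ex.~2]{GM} polynomials are evaluated at the $32$ zeros of
$X^4+X^2+X-Y^6-Y^5-Y^3$ over $\F_8$, and words with leading monomial $X^3$
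are considered. Let $\xi\neq0$ be the coefficient of $X^3$ and $\eta$ that of
$XY^3$. The calculations made there can be summarised as follows. There is a
triangular syndrome matrix of size $13$ whose diagonal consists, up to non-zero
scalars, of ten copies of $\xi$ and three copies of $\eta$. It handles the
case $\eta\neq0$. A second syndrome matrix, of size $14$, becomes triangular
with multiples of $\xi$ on the diagonal when $\eta=0$. So the weight is at
least $13$.

Now suppose that we want to find $\xi$ in the presence of six errors. As far as
the first matrix can guarantee, six of the ten votes on $\xi$ may be wrong.
The second matrix cannot be used for voting until $\eta$ is known.
\end{example}

A \emph{test} is a pair $(h,\delta)\in K^n\times K$. It stands for the
question whether $c\cdot h=\delta$. Consider a finite rooted tree in which
every inner node carries a test and has two children, the \emph{yes-child}
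and the \emph{no-child}. For a node $\nu$, let $Z(\nu)$ and $N(\nu)$ be the
lists of tests answered by yes and by no, respectively, on the path from the root to $\nu$.
Put
$$W(\nu)=\{c\in C\mid c\cdot h=\delta\text{ for all }(h,\delta)\in Z(\nu)\}.$$
This is an affine space over $\F_q$, possibly empty.

\begin{definition}\label{deftree}
The tree is a \emph{Feng-Rao tree for $C$ with bound $d$} if each leaf $\nu$
satisfies one of the following conditions.
\begin{itemize}
\item[(L1)] Either $W(\nu)\subseteq\{0\}$, or some $(h,\delta)\in N(\nu)$
satisfies $c\cdot h=\delta$ for all $c\in W(\nu)$.
\item[(L2)] The leaf carries a $d\times d$ syndrome matrix $M$ with
$M(c)_{ij}=0$ for all $i>j$ and all $c\in W(\nu)$. Furthermore, for each $i$
the function $c\mapsto M(c)_{ii}$ on $W(\nu)$ is either
\begin{itemize}
\item[(a)] a non-zero constant, or
\item[(b)] equal to $\varphi(c\cdot h-\delta)$ for a specified test
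$(h,\delta)\in N(\nu)$ and a specified $\F_q$-linear bijection
$\varphi:K\to K$, both of which may depend on $i$.
\end{itemize}
\end{itemize}
The \emph{size} of the tree is its number of leaves.
\end{definition}

When $K=\F_q$, the map $\varphi$ is multiplication by a non-zero scalar. For
cyclic codes it will be a power of the Frobenius map.

\begin{proposition}
If $C$ has a Feng-Rao tree with bound $d$, then $d(C)\geq d$. Conversely,
$C$ has a Feng-Rao tree with bound $d(C)$ and size $2^n$.
\end{proposition}
\begin{proof}
Answering the tests for a non-zero $c\in C$ leads to a leaf, which cannot
satisfy (L1). By (L2) the matrix $M(c)$ is triangular with non-zero
diagonal entries, and~(\ref{eqrank}) gives $w_H(c)\geq d$.

For the converse, ask for each coordinate in turn whether it is zero. If
$\#N(\nu)<d(C)$, then $W(\nu)=\{0\}$. Otherwise let $a_i=b_i$ run through
the unit vectors of $d(C)$ coordinates that were declared non-zero.
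\end{proof}

So the method is always capable of reaching the true minimum distance. What
distinguishes one code from another is the size of the tree needed.

\section{Voting in a single matrix}\label{secvote}

By the \emph{lower part} of a square matrix we mean its entries strictly
below the diagonal.

\begin{lemma}\label{lemvote}
From the lower part of a $d\times d$ matrix one can compute, in $O(d^3)$
field operations, an integer $r_0$, a set $J\subseteq\{1,\ldots,d\}$ with
$2r_0+\#J\geq d$, and elements $\beta_i$ for $i\in J$, such that every
matrix $E$ with the given lower part satisfies
$$\rank E\geq r_0+\#\{i\in J\mid E_{ii}\neq\beta_i\}.$$
\end{lemma}
\begin{proof}
We use two kinds of operations: adding a multiple of a row to a row above it,
and adding a multiple of a column to a column on its right. Under each of them,
the entries on and below the diagonal change by amounts that depend only on
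the lower part.

Treat the columns from left to right. If column $j$ has a non-zero entry in
the lower part, let $(i,j)$ be the lowest one and call it a pivot. Use row
$i$ to clear column $j$ in the rows $j+1,\ldots,i-1$. Then use column $j$ to
clear row $i$ in the columns $j+1,\ldots,i-1$. We claim that afterwards each
pivot found so far is the only non-zero entry of the lower part in its row and in its
column. Indeed, by induction neither row $i$ nor any of the rows changed by the row operations contains an
earlier pivot, so row $i$ vanishes to the left of column $j$. Within the lower
part the column operations affect row $i$ only. This proves the claim.

Let $r_0$ be the number of pivots, and let $J$ consist of the indices that
are neither the row nor the column of a pivot. Then $\#J\geq d-2r_0$. Let
$-\beta_i$ be the total amount added to the entry $(i,i)$. The operations
turn $E$ into a matrix of the same rank with diagonal entries
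$E_{ii}-\beta_i$. In this matrix consider the pivot columns and the columns
$i\in J$ with $E_{ii}\neq\beta_i$. Their lowest non-zero entries lie in
different rows, so they are linearly independent.
\end{proof}

\section{The decoding algorithm}\label{secdec}

In this section we prove the following theorem.

\begin{theorem}\label{thmain}
There is a deterministic algorithm which, given a code $C\subseteq\F_q^n$
and a Feng-Rao tree for $C$ with bound $d$ and size $s$, corrects any $t$
errors and $e$ erasures with $2t+e<d$. It runs in time
$T\cdot\poly(n,s,\log Q)$, where
$$T=\min\Big\{\,s^{\log_2(Q+1)},\ \sum_{\nu\text{ a leaf}}
\lambda^{\#N(\nu)}\Big\},\qquad \lambda=\lceil\log_2Q\rceil+1.$$
In particular, the time is polynomial in $n$ and $s$ when $Q$ is fixed. It is
polynomial in $n$, $s$ and $\log Q$ when the numbers $\#N(\nu)$ are bounded.
\end{theorem}

We need a definition and three lemmas. Fix the received word $r\in\F_q^n$,
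with arbitrary values in the erased positions. A codeword is \emph{close} if
it differs from $r$ in at most $t$ of the other positions. A set of codewords
is \emph{excluded} if it contains no close word.

The coordinates of the sent word will be found one at a time. While working
on coordinate $p$ we add to every list $N(\nu)$ an extra test $\tau_0$, which
asks whether $c_p=0$. This does not affect the validity of the tree. Since
$0$ satisfies the equation in $\tau_0$, the second alternative in (L1) now holds
at every leaf of type (L1).

\begin{definition}\label{defcontest}
A \emph{contest} at a node $\nu$ consists of two subsets
$X_\tau,Y_\tau\subseteq K$ for each test $\tau$ in $Z(\nu)$ or $N(\nu)$,
such that
\begin{itemize}
\item $X_\tau=Y_\tau$ is a set with one element when $\tau\in Z(\nu)$,
\item $X_\tau\cap Y_\tau=\emptyset$ when $\tau\in N(\nu)$.
\end{itemize}
Its two \emph{sides} are
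\begin{align*}
\cA&=\{c\in C\mid c\cdot h-\delta\in X_\tau
      \text{ for all these tests }\tau=(h,\delta)\},\\
\cB&=\{c\in C\mid c\cdot h\in Y_\tau
      \text{ for all these tests }\tau=(h,\delta)\}.
\end{align*}
To \emph{settle} the contest is to name a side that is excluded.
\end{definition}

The point of the definition is that for $c\in\cA$ and $c'\in\cB$ the
difference $c-c'$ answers all tests as on the path to $\nu$. The sides may be
exponentially large, and they are never listed. Nothing is asserted about
the side that is not named.

\begin{lemma}\label{lemleaf}
A contest at a leaf can be settled in time $\poly(n,s,\log Q)$, using
membership queries to the sets $X_\tau$ and $Y_\tau$.
\end{lemma}
\begin{proof}
Let $\nu$ be the leaf. Let $\cA^+\supseteq\cA$ and $\cB^+\supseteq\cB$ be the
affine spaces obtained by imposing only the conditions from $Z(\nu)$. If one
of them is empty, we name the corresponding side. Otherwise we find
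$c_A\in\cA^+$ and $c_B\in\cB^+$ by linear algebra. With
$W_0=\{c\in C\mid c\cdot h=0\text{ for all }(h,\delta)\in Z(\nu)\}$ we have
\begin{equation}\label{eqaff}
\cA^+=c_A+W_0,\qquad \cB^+=c_B+W_0,\qquad W(\nu)=c_A-c_B+W_0.
\end{equation}

\smallskip\noindent\underline{Case 1: the leaf satisfies (L1).}
Let $\tau=(h,\delta)\in N(\nu)$ satisfy $c\cdot h=\delta$ on $W(\nu)$, and put
$z=c_B\cdot h$. By~(\ref{eqaff}) we have $c\cdot h-\delta=z$ on $\cA^+$ and
$c\cdot h=z$ on $\cB^+$. As $X_\tau$ and $Y_\tau$ are disjoint, one of them
does not contain $z$. The corresponding side is empty.

\smallskip\noindent\underline{Case 2: the leaf satisfies (L2).}
We first remove the erasures. For all but at most $e$ indices $i$, the
restriction of $a_i$ to the erased positions is a linear combination of the
restrictions of $a_{i+1},\ldots,a_d$. For these $i$ subtract the
corresponding combination from $a_i$. On $W(\nu)$ this changes no entry of $M$ on or
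below the diagonal. Delete $a_i$ and $b_i$ for the other indices. We obtain a
syndrome matrix, again called $M$, of size at least $d-e>2t$, which has the
properties in (L2). All the new $a_i$ vanish in the erased positions, so
by~(\ref{eqrank})
\begin{equation}\label{eqclose}
\rank M(r-c)\leq t\quad\text{for every close }c.
\end{equation}

The lower part of $M$ vanishes on $W(\nu)$, hence at $c_A-c_B$ and on $W_0$.
Therefore $M(r-c)$ has the same lower part for all $c\in\cA^+\cup\cB^+$.
Apply Lemma~\ref{lemvote} to this lower part to get $r_0$, $J$ and the
$\beta_i$. We now declare each $i\in J$ to be \emph{against} at least one
of the sides, in such a way that $M(r-c)_{ii}\neq\beta_i$ for all $c$ in a
side that $i$ is against.

Suppose that the entry $(i,i)$ is of type (a). Then $M(r-c)_{ii}$ is constant on
$\cA^+$ and constant on $\cB^+$, and the two constants are different. We
declare $i$ to be against each side whose constant is not $\beta_i$.

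Suppose that it is of type (b), with test $\tau=(h,\delta)$ and bijection
$\varphi$. Taking differences of elements of $W(\nu)$ shows that
$M(w)_{ii}=\varphi(w\cdot h)$ for $w\in W_0$. We have $c-c_B\in W(\nu)$ for
$c\in\cA^+$, and $c-c_B\in W_0$ for $c\in\cB^+$. Hence
$$M(r-c)_{ii}=M(r-c_B)_{ii}-
\begin{cases}
\varphi(c\cdot h-\delta-c_B\cdot h)&\text{if }c\in\cA^+,\\
\varphi(c\cdot h-c_B\cdot h)&\text{if }c\in\cB^+.
\end{cases}$$
Put $z_i=c_B\cdot h+\varphi^{-1}\big(M(r-c_B)_{ii}-\beta_i\big)$. The
equation $M(r-c)_{ii}=\beta_i$ means $c\cdot h-\delta=z_i$ on $\cA^+$, and it
means $c\cdot h=z_i$ on $\cB^+$. We declare $i$ to be against $\cA$ if
$z_i\notin X_\tau$, and against $\cB$ if $z_i\notin Y_\tau$. At least one of
these holds, because $\tau\in N(\nu)$.

Let $m_A$ and $m_B$ be the numbers of indices against $\cA$ and against $\cB$.
By Lemma~\ref{lemvote}, $\rank M(r-c)$ is at least $r_0+m_A$ on $\cA$ and at
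least $r_0+m_B$ on $\cB$. Moreover
$$(r_0+m_A)+(r_0+m_B)\geq 2r_0+\#J>2t.$$
So one of the two numbers exceeds $t$, and by~(\ref{eqclose}) the
corresponding side is excluded.
\end{proof}

At an inner node we have a choice between two procedures. Each of them
consults one of the children only once.

\begin{lemma}\label{lemone}
A contest at an inner node can be settled by settling $Q$ contests at its
yes-child and one contest at its no-child.
\end{lemma}
\begin{proof}
Let $\cA,\cB$ be the sides and let $(h,\delta)$ be the test at the node. For
$S\subseteq K$ write
$$\cA[S]=\{c\in\cA\mid c\cdot h-\delta\in S\},\qquad
\cB[S]=\{c\in\cB\mid c\cdot h\in S\}.$$
For each $z\in K$ the sets $\cA[\{z\}]$ and $\cB[\{z\}]$ are the sides of a
contest at the yes-child. For disjoint $X,Y\subseteq K$ the sets $\cA[X]$ and
$\cB[Y]$ are the sides of a contest at the no-child.

Settle the $Q$ contests of the first kind. Put $z$ in $Y$ if $\cA[\{z\}]$ is
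named, and put it in $X$ if $\cB[\{z\}]$ is named. Then $X$ and $Y$ are
disjoint. Every close word of $\cA$ lies in $\cA[X]$, and every close word of
$\cB$ lies in $\cB[Y]$. Settling the contest between $\cA[X]$ and $\cB[Y]$
therefore settles the original one.
\end{proof}

\begin{lemma}\label{lemtwo}
A contest at an inner node can be settled by settling one contest at its
yes-child and at most $\lambda$ contests at its no-child. If $K$ is
identified with $\{1,\ldots,Q\}$, each new set used is a union of at most two
intervals.
\end{lemma}
\begin{proof}
We keep the notation of the previous proof. We maintain intervals $S_A$ and $S_B$
with non-empty intersection, such that every close word of $\cA$ lies in
$\cA[S_A]$ and every close word of $\cB$ lies in $\cB[S_B]$. Initially
$S_A=S_B=K$.

As long as $S_A\cap S_B$ has more than one element, split it into intervals
$I_1$ and $I_2$ whose sizes differ by at most one. The sets $S_A\setminus I_2$ and
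$S_B\setminus I_1$ are disjoint, so we can settle the contest between
$\cA[S_A\setminus I_2]$ and $\cB[S_B\setminus I_1]$ at the no-child. If the
former is named, replace $S_A$ by $I_2$. If the latter is named, replace
$S_B$ by $I_1$. The new intersection is $I_2$ or $I_1$.

After at most $\lambda-1$ rounds we have $S_A\cap S_B=\{z\}$. Settle the
contest between $\cA[\{z\}]$ and $\cB[\{z\}]$ at the yes-child, and remove $z$
from the set belonging to the side named. Now $S_A$ and $S_B$ are disjoint. A
last contest at the no-child, between $\cA[S_A]$ and $\cB[S_B]$, settles the
original one.
\end{proof}

\begin{example}
In Example~\ref{exmot}, suppose that two values of $\xi$ are to be compared.
For each of the eight values of $\eta$, the matrix of size $14$ rules out
its combination with one of the two. After this the two values of $\xi$ have no
possible $\eta$ in common. All thirteen diagonal entries of the first matrix
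now distinguish between them, and this suffices against six errors. Note that $\eta$
itself has not been determined.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thmain}]
We may take $t=\lfloor(d-1-e)/2\rfloor$. The sent word $c$ is close. Suppose
we know that $c_p$ lies in a set $S\subseteq\F_q$. Split $S$ into two halves
$X_{\tau_0}$ and $Y_{\tau_0}$. This defines a contest at the root, and
settling it removes a half that does not contain $c_p$. Thus
$n\lceil\log_2q\rceil$ contests at the root determine $c$. We settle them
recursively, and bound the number of resulting contests at leaves in two ways.

If Lemma~\ref{lemtwo} is used at every inner node, then a contest at the root causes
at most $\lambda^{\#N(\nu)}$ contests at the leaf $\nu$, where $\tau_0$ is not counted. This gives the
second expression in $T$.

For the first expression, use Lemma~\ref{lemone} at the nodes where the
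no-child has at least as many leaves below it as the yes-child, and use
Lemma~\ref{lemtwo} at the others. Since $\lambda\leq Q$, the larger subtree is
always consulted once and the smaller at most $Q$ times. Put
$\theta=\log_2(Q+1)$. We show by induction that a contest at the root of a
subtree with $s'$ leaves causes at most $(s')^\theta$ contests at leaves.
This is clear for $s'=1$. Otherwise let the smaller branch have $xs'$ leaves,
where $0<x\leq 1/2$. The number of contests is at most $f(x)(s')^\theta$, where
$$f(x)=(1-x)^\theta+Qx^\theta.$$
The function $f$ is convex, $f(0)=1$, and $f(1/2)=(1+Q)/2^\theta=1$. Hence
$f(x)\leq1$, as required.

We use the better of the two strategies. The depth of the tree is less than $s$, so a contest at the root causes
at most $sT$ contests altogether. The sets from Lemma~\ref{lemtwo} are stored
by their end points. The sets from Lemma~\ref{lemone} are stored in a table,
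which has one entry for each contest that was settled to produce it. The claim on the
running time now follows from Lemma~\ref{lemleaf}.
\end{proof}

\begin{remark}
Let $C'\subsetneq C$ be a subcode, and replace $W(\nu)\subseteq\{0\}$ in (L1)
by $W(\nu)\subseteq C'$. The tree then bounds the weights in $C\setminus C'$,
as is needed for secret sharing and for quantum codes. If we let $\tau_0$
run through the tests $(h,0)$ with $h$ in a basis of $(C')^\perp$, the same
proof recovers the sent word modulo $C'$.
\end{remark}

\section{The bounds for primary and dual codes}\label{secbounds}

Here $K=\F_q$. Let $\cU=\{u_1,\ldots,u_n\}$, $\cV=\{v_1,\ldots,v_n\}$ and
$\cW=\{w_1,\ldots,w_n\}$ be bases of $\F_q^n$, and denote dual basis vectors
by a star. Let $\bar\rho_{\cW}(x)$ be the largest index occurring in the
expansion of $x$ in $\cW$, with $\bar\rho_{\cW}(0)=0$, and similarly for $\cU$.

We begin with the bound for primary codes from~\cite[Sec.~7]{GM}. For
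$N\subseteq I\subseteq\{1,\ldots,n\}$, let $\sigma(I,N)$ be the number of
different non-zero values $\bar\rho_{\cW}(u_z\ast v_j)$, taken over the pairs
$(z,j)$ with $z\in N$ and
\begin{equation}\label{eqsowb}
\bar\rho_{\cW}(u_x\ast v_j)<\bar\rho_{\cW}(u_z\ast v_j)
\quad\text{for all }x\in I\setminus\{z\}.
\end{equation}
For each $i\in\bar\rho_{\cU}(C\setminus\{0\})$ one chooses an integer
$v$ with $0\leq v<i$, and a set $\hat I\subseteq\{1,\ldots,i-1\}$ of indices $x$
such that $c\cdot u_x^*=0$ for all codewords with $\bar\rho_{\cU}(c)=i$. Put
$I_z=(\{1,\ldots,z\}\setminus\hat I)\cup\{i\}$. The \emph{Geil-Martin bound}
is the minimum, over all $i$, of the numbers
$$\sigma(I_z,\{z,i\})\ \text{ for }z\in\{i-v,\ldots,i-1\}\setminus\hat I,
\qquad\text{and}\qquad\sigma(I_{i-v-1},\{i\}).$$
For $v=0$ and $\hat I=\emptyset$ this is the Feng-Rao bound with one-way
well-behaving pairs, which is at least as large as the version with weakly
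well-behaving pairs.

\begin{corollary}\label{corprimary}
Given the three bases and the choices of $v$ and $\hat I$, every linear code can be decoded up to half the
Geil-Martin bound in time $\poly(n,\log q)$. In particular this holds for the
Feng-Rao bound with one-way or weakly well-behaving pairs.
\end{corollary}
\begin{proof}
Let $d$ be the bound. Ask whether $c\cdot u_x^*=0$ for $x=n,n-1,\ldots$ until
the first no, say at $x=i$. If there is no such $i$, or if
$i\notin\bar\rho_{\cU}(C)$, we have a leaf of type (L1). Otherwise continue
downwards through $\{i-v,\ldots,i-1\}\setminus\hat I$, and stop at the next no or when the
indices are used up.

Each leaf $\nu$ reached in this way corresponds to one of the numbers
$\sigma(I,N)$ above. The tests answered by no are those with $x\in N$, and
$W(\nu)\subseteq\Span\{u_x\mid x\in I\}$. For the last statement, note that
the codewords with $\bar\rho_{\cU}(c)=i$ span
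$C\cap\Span\{u_1,\ldots,u_i\}$, so the coefficients indexed by $\hat I$
vanish on this whole space. Choose $d$ values $l_1<\cdots<l_d$ counted by
$\sigma(I,N)$, with corresponding pairs $(z_k,j_k)$, and put $a_k=w_{l_k}^*$
and $b_k=v_{j_k}$. Then $M(c)_{k'k}$ is the coefficient of $w_{l_{k'}}$ in
$c\ast v_{j_k}$. By~(\ref{eqsowb}), on $W(\nu)$ it is zero for $k'>k$ and is a
fixed non-zero multiple of $c\cdot u_{z_k}^*$ for $k'=k$. So (L2) holds.

The tree has at most $n^2+1$ leaves, and $\#N(\nu)\leq2$ for all of them.
Theorem~\ref{thmain} applies with $T\leq(n^2+1)\lambda^2$.
\end{proof}

We turn to dual codes, where the cases are described by the syndromes
$c\cdot w_x$. For disjoint $Z,N\subseteq\{1,\ldots,n\}$ write
$L_Z=\Span\{w_x\mid x\in Z\}$. Call a set $I$ \emph{admissible} for $(Z,N)$
if for each $i\in I$ there are $j$, $x\in N$ and $\gamma\neq0$ with
\begin{equation}\label{eqadm}
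u_i\ast v_j\in\gamma w_x+L_Z,\qquad
u_{i'}\ast v_j\in L_Z\ \text{ for all }i'\in I,\ i'<i.
\end{equation}
Let $l$ run through the indices that occur as the first non-zero syndrome of
a codeword. For each $l$ choose $v$ with $0\leq v\leq n-l$, and a set $\hat I$ of indices
larger than $l$ whose syndromes vanish for all such codewords. Put
$Z_z=(\{1,\ldots,z-1\}\setminus\{l\})\cup\hat I$.

\begin{corollary}\label{cordual}
Suppose that for every $l$ we are given admissible sets of size $d$ for
$(Z_{l+v+1},\{l\})$ and for all $(Z_z,\{l,z\})$ with
$z\in\{l+1,\ldots,l+v\}\setminus\hat I$. Then $d(C)\geq d$, and
$\lfloor(d-1)/2\rfloor$ errors can be corrected in time $\poly(n,\log q)$.
\end{corollary}
\begin{proof}
Build the tree as in the previous proof, now testing $c\cdot w_x=0$ for
increasing $x$. Given an admissible set, list its elements as
$i_1>\cdots>i_d$, with corresponding indices $j_1,\ldots,j_d$. By~(\ref{eqadm}), the
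vectors $a_k=u_{i_k}$ and $b_k=v_{j_k}$ satisfy (L2).
\end{proof}

For $v=0$ and $\hat I=\emptyset$, condition~(\ref{eqadm}) says that
$\bar\rho_{\cW}(u_i\ast v_j)=l>\bar\rho_{\cW}(u_{i'}\ast v_j)$. So
Corollary~\ref{cordual} covers the Feng-Rao bound for dual codes with one-way
well-behaving pairs, and it covers the advisory bound. For $v>0$, the bound
of~\cite{GMdual}, in the form recalled in~\cite[Sec.~8]{GM}, imposes conditions
on the values of $\bar\rho_{\cW}$ only. These conditions imply~(\ref{eqadm})
provided that those of the products involved whose $\bar\rho_{\cW}$-value exceeds $l$ have no
$w_l$-component. The next example shows that without a proviso of this kind the
conditions do not give a valid bound.

\begin{example}
Over $\F_3$ let all three bases be
$$(1,1,1,1),\quad(1,1,2,2),\quad(1,2,0,0),\quad(0,0,1,2),$$
and take $l=v=1$. We have $u_1\ast v_1=u_2\ast v_2=w_1$ and
$u_1\ast v_2=w_2$. In the terminology of~\cite[Sec.~8]{GM}, the set $\{1,2\}$
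therefore has the $\mu$-property with respect to $1$ with exception $\{2\}$. Also
$u_3\ast v_3=2w_1-w_2$, $u_4\ast v_4=w_2-w_1$ and $u_3\ast v_4=0$, so
$\{3,4\}$ has the relaxed $\mu$-property with respect to $(1,2)$. This would
give weight at least $2$ whenever $c\cdot w_1\neq0$, which fails for
$c=(1,0,0,0)$.
\end{example}

\begin{remark}
It is asked in~\cite{GM} whether the primary and dual bounds imply each
other. With the dual bound formulated as in Corollary~\ref{cordual}, it
implies the primary one. Apply it to the bases
$\cU'=\{w_n^*,\ldots,w_1^*\}$, $\cV'=\cV$ and $\cW'=\{u_n^*,\ldots,u_1^*\}$.
The coefficient of $u_x^*$ in $w_k^*\ast v_j$ equals the coefficient of $w_k$
in $u_x\ast v_j$. Hence, after reversal of the indices, (\ref{eqsowb}) shows
that the values counted by $\sigma(I,N)$ form an admissible set for $(Z,N)$,
where $Z$ is the complement of $I$. We make no claim about the converse.
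\end{remark}

\section{The shift bound for cyclic codes}\label{secshift}

The trees of the previous section have at most two negative answers on each
path, and they follow a fixed ordering of the unknowns. Proofs by shifting
have neither restriction.

Let $C$ be cyclic of length $n$ coprime to $q$, and let $K=\F_{q^m}$ contain
an element $\alpha$ of order $n$. For $x\in\mathbb{Z}_n$ put
$h_x=(1,\alpha^x,\ldots,\alpha^{(n-1)x})$. The complete defining set of $C$
is $D=\{x\mid c\cdot h_x=0\text{ for all }c\in C\}$. For
$R\subseteq\mathbb{Z}_n$, the sets \emph{independent with respect to $R$} are
generated by three rules~\cite{vLW}. The empty set is independent. A
translate of an independent set is independent. If $A\subseteq R$ is
independent and $x\notin R$, then $A\cup\{x\}$ is independent. The
\emph{shift bound}~\cite{Pellikaan} is the largest $d$ such that an
independent set of size $d$ exists for every union of cyclotomic cosets $R$
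with $D\subseteq R\neq\mathbb{Z}_n$.

In practice one independent set serves for many $R$. By a \emph{proof by
shifting with $s$ cases} we mean a tree with $s$ leaves whose tests are of the
form $(h_x,0)$, with the following property. At a leaf $\nu$, let $R$ be the
union of $D$ and the cosets declared zero. Then either $R=\mathbb{Z}_n$, or we
are given a derivation of an independent set of size $d$ with respect to $R$
in which every element, at the moment when it is adjoined, lies in a coset
declared non-zero.

\begin{corollary}\label{corshift}
\begin{enumerate}
\item A proof by shifting with $s$ cases that $d(C)\geq d$ yields a decoder
for $\lfloor(d-1)/2\rfloor$ errors with the running time of
Theorem~\ref{thmain}, where $Q=q^m$.
\item Let $\kappa$ be the number of cyclotomic cosets outside $D$. Given
the derivations of the independent sets, $C$ can be decoded up to half its shift bound in time
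$$\big(\lceil m\log_2q\rceil+2\big)^{\kappa}\,2^{O(\kappa)}\poly(n,m,\log q).$$
\end{enumerate}
\end{corollary}
\begin{proof}
A leaf with $R=\mathbb{Z}_n$ has $W(\nu)=\{0\}$. At any other leaf, list the
independent set as $x_1,\ldots,x_d$ in the order in which its elements were
adjoined. Let $y_k$ be the translation that undoes all translations made
after step $k$. Then $x_j+y_k\in R$ for $j<k$, and $x_k+y_k=q^ux$ for some
$u\geq0$ and some $(h_x,0)\in N(\nu)$. Put $a_k=h_{y_k}$ and $b_j=h_{x_j}$,
so that $M(c)_{kj}=c\cdot h_{x_j+y_k}$. On $W(\nu)$ the lower part vanishes,
and $M(c)_{kk}=(c\cdot h_x)^{q^u}$. So (L2) holds, which proves the first
part.

For the second part, test one element from each of the $\kappa$ cosets. The
tree has $2^\kappa$ leaves, and
$T\leq\sum_j\binom{\kappa}{j}\lambda^j=(\lambda+1)^\kappa$.
\end{proof}

\begin{example}
For binary cyclic codes of length $n=2^m-1$ the time in the second part is
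$O(\log n)^{\kappa}\poly(n)$, whereas the code can have $(n+1)^\kappa$ words.
So all such codes with $\kappa=O(\log n/\log\log n)$ are decoded up to half
their shift bound in polynomial time, once the independent sets are known. No
assumption on the position of the cosets is needed.
\end{example}

The proof of Corollary~\ref{corshift} applies unchanged to abelian codes of length coprime to $q$,
with the character group in place of $\mathbb{Z}_n$.

\section{Finding a tree}\label{secfind}

So far the tree has been part of the input. We now show that, at a
quasi-polynomial cost, it is enough to know that a small tree exists. Let
$K=\F_q$, and fix bases $\cV,\cW$ and a set $\Phi$ of $f\geq1$ tests. For an affine
variety code one would take the monomials of the footprint for both bases, and let
the tests ask for the values of single coefficients.

Say that $l$ is \emph{attained} at a node $\nu$ if there is a $j$ such that,
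on $W(\nu)$, we have $c\ast v_j\in\Span\{w_1,\ldots,w_l\}$ and the coefficient of
$w_l$ in $c\ast v_j$ is of type (a) or (b) in Definition~\ref{deftree}. Call
$\nu$ \emph{closed} if it satisfies (L1) or if $d$ different values are attained at
it. As in the proof of Corollary~\ref{corprimary}, the latter implies (L2).
Whether a node is closed can be decided by linear algebra.

\begin{proposition}
Suppose that there is a tree of size $s$ with tests from $\Phi$ and with all
leaves closed. Then, given only $C$, $\cV$, $\cW$, $\Phi$ and $d$, one can correct
$\lfloor(d-1)/2\rfloor$ errors in time $(qf)^{O(\log s)}\poly(n,f,\log q)$.
\end{proposition}
\begin{proof}
The search is that of Ehrenfeucht and Haussler~\cite{EH}. Give a leaf the rank
$0$. Give an inner node the larger of the ranks of its children if these
differ, and their common rank plus one otherwise. A tree of size $s$ has
rank at most $\log_2s$.

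To complete a node $\nu$ to a tree of rank at most $k$ with closed leaves,
stop if $\nu$ is closed, and otherwise fail if $k=0$. If $k>0$, try to
complete with rank at most $k-1$ each of the two children for each unused
test. Fail if no attempt succeeds. At the first success, keep that test and complete the other
child with rank at most $k$, failing if this fails.

A closed node stays closed when further answers are added, and repeated tests
can be removed without increasing the rank. So if $\nu$ has a completion of
rank at most $k$, then so do both of its children for any test. Also, unless
$\nu$ is closed, one of the attempts with rank $k-1$ must succeed. By induction the
search finds a completion whenever one exists. With $f$ unused tests it visits at most $(f+1)^{2k}$
nodes, because $1+2f\cdot f^{2k-2}+f^{2k}\leq(f+1)^{2k}$. We run it for
$k=0,1,\ldots$ until it succeeds.

On the tree found, choose between Lemmas~\ref{lemone} and~\ref{lemtwo} so
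that a child of maximal rank is consulted only once. The other child has rank less
than its parent and is consulted at most $q$ times. By induction on $f$, a
contest at the root causes at most $(qf+1)^k$ contests at leaves.
\end{proof}

\section{Conclusion}\label{secconc}

We have shown that a bound obtained from triangular syndrome matrices and a
tree of linear tests always comes with a decoder, and that over a fixed field the decoder is
polynomial in the size of the proof. A future improvement of the Feng-Rao bound that has
this form will therefore need no decoding theory of its own.

Two limitations should be stressed. First, the exponent $\log_2(Q+1)$ grows with the
field, and we do not know if a running time polynomial in $n$, $s$ and $Q$ can
be achieved for all trees. Second, the shift bound of a long cyclic code may
need exponentially many cases, so Corollary~\ref{corshift} does not give a
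polynomial time decoder for every cyclic code. It would also be interesting to
treat proofs in which different branches of the case analysis are allowed to merge.

\begin{thebibliography}{99}
\bibitem{CR} A.~Couvreur and H.~Randriambololona. Algebraic geometry codes
and some applications. arXiv:2009.01281, 2020.
\bibitem{Duursma} I.~M. Duursma. Majority coset decoding. \emph{IEEE Trans.
Inform. Theory}, 39:1067--1070, 1993.
\bibitem{DK} I.~M. Duursma and R.~K\"otter. Error-locating pairs for cyclic
codes. \emph{IEEE Trans. Inform. Theory}, 40:1108--1121, 1994.
\bibitem{EH} A.~Ehrenfeucht and D.~Haussler. Learning decision trees from
random examples. \emph{Inform. and Comput.}, 82:231--246, 1989.
\bibitem{FR} G.-L. Feng and T.~R.~N. Rao. Decoding algebraic-geometric codes
up to the designed minimum distance. \emph{IEEE Trans. Inform. Theory},
39:37--45, 1993.
\bibitem{FT} G.-L. Feng and K.~K. Tzeng. A new procedure for decoding cyclic
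and BCH codes up to actual minimum distance. \emph{IEEE Trans. Inform.
Theory}, 40:1364--1374, 1994.
\bibitem{GMdual} O.~Geil and S.~Martin. Further improvements on the Feng-Rao
bound for dual codes. arXiv:1305.1091, 2013.
\bibitem{GM} O.~Geil and S.~Martin. An improvement of the Feng-Rao bound for
primary codes. arXiv:1307.3107, 2013.
\bibitem{GMR} O.~Geil, R.~Matsumoto and D.~Ruano. Feng-Rao decoding of
primary codes. \emph{Finite Fields Appl.}, 23:35--52, 2013.
\bibitem{Krajicek} J.~Kraj\'{\i}\v{c}ek. Interpolation theorems, lower bounds
for proof systems, and independence results for bounded arithmetic.
\emph{J. Symbolic Logic}, 62:457--486, 1997.
\bibitem{vLW} J.~H. van Lint and R.~M. Wilson. On the minimum distance of
cyclic codes. \emph{IEEE Trans. Inform. Theory}, 32:23--40, 1986.
\bibitem{PT} F.~Part and I.~Tzameret. Resolution with counting: dag-like
lower bounds and different moduli. arXiv:1806.09383, 2018.
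\bibitem{Pellikaan} R.~Pellikaan. The shift bound for cyclic, Reed-Muller and
geometric Goppa codes. In \emph{Arithmetic, Geometry and Coding Theory},
pages 155--174. de Gruyter, 1996.
\bibitem{SDG} G.~Salazar, D.~Dunn and S.~B. Graham. An improvement of the
Feng-Rao bound on minimum distance. \emph{Finite Fields Appl.}, 12:313--335,
2006.
\bibitem{Woerdeman} H.~J. Woerdeman. The lower order of lower triangular
operators and minimal rank extensions. \emph{Integral Equations Operator
Theory}, 10:859--879, 1987.
\end{thebibliography}
\end{document}
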